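# Positivity for indefinite sublinear elliptic problems by one linear comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaufmann, Ramos Quoirin and Umezu proved that every nontrivial nonnegative solution of $-\Delta u=a(x)u^q$, with $a$ changing sign, is strongly positive when $q$ is close to $1$. Their proof is by contradiction and compactness. We give a short direct proof: the inequality $s^q\le s+1-q$ bounds every solution from below by the solution of a linear problem. The argument treats Dirichlet and Neumann conditions together and gives a formula for an admissible range of $q$. A similar comparison proves their theorem for small $a^-$ with fewer hypotheses. We also shorten the proof that the exponents with the positivity property form an interval.

## 1. Setting and results

Let $\Omega\subset\mathbb R^N$, $N\ge1$, be a bounded smooth domain with outer normal $\nu$. Let $a=a^+-a^-\in L^r(\Omega)$, $r>N$, change sign, and let $\Omega_+$ be the largest open subset of $\Omega$ on which $a>0$ a.e. Throughout we assume

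**(H)** $\Omega_+$ has finitely many components $\Omega_1,\dots,\Omega_k$, and $a\le0$ a.e. outside $\Omega_+$.

This follows from hypothesis $(H_2)$ of [1].

Fix either the Dirichlet condition $u=0$ or the Neumann condition $\partial_\nu u=0$ on $\partial\Omega$. Let $X\subset C^1(\overline\Omega)$ be the space of functions in $W^{2,r}(\Omega)$ that satisfy it. A *solution* of a nonlinear equation below always means a function $u\in X$ with $u\ge0$ and $u\not\equiv0$ that satisfies the equation a.e.

For $u\in X$ we write $u\gg0$ if

- $u>0$ in $\Omega$ and $\partial_\nu u<0$ on $\partial\Omega$, in the Dirichlet case;
- $u>0$ on $\overline\Omega$, in the Neumann case.

This condition is open in the $C^1$ norm on $X$, and $u\ge v\gg0$ implies $u\gg0$ for $u,v\in X$.

The main result concerns the problem
$$-\Delta u=a(x)u^q\quad\text{in }\Omega,\qquad 0<q<1. \tag{$P_q$}$$

**Theorem A.** *For either boundary condition, there is $q_0\in(0,1)$ such that, for $q_0<q<1$, every solution of $(P_q)$ satisfies $u\gg0$.*

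**Theorem B.** *Let $f:[0,\infty)\to[0,\infty)$ be continuous, with $f(s)/s\to\infty$ as $s\to0^+$. There is $\delta=\delta(\Omega,r,a^+,f)>0$ such that, if $\|a^-\|_{L^r}<\delta$, every solution of the Dirichlet problem for $-\Delta u=a(x)f(u)$ satisfies $u\gg0$.*

**Theorem C.** *For either boundary condition, the set*
$$\mathcal A=\{q\in(0,1):\text{ every solution of }(P_q)\text{ satisfies }u\gg0\}$$
*equals $(q_*,1)$ for some $q_*\in[0,1)$.*

### Previous results

Hernández, Mancebo and Vega [6] and Godoy and Kaufmann [7] gave conditions under which the Dirichlet problem has *some* positive solution. The positivity of *all* solutions is due to Kaufmann, Ramos Quoirin and Umezu [1]:

- Theorem A is [1, Theorems 1.3 and 1.7].
- Theorem B is [1, Theorem 1.1]. There $f$ is also assumed to be positive on $(0,\infty)$, sublinear at infinity, and one-sidedly Lipschitz on bounded intervals.
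- Theorem C is [1, Theorem 1.9]. There $\int_\Omega a<0$ is also assumed in the Neumann case.

The proofs of A and B in [1] adapt a continuity argument of Jeanjean [8]. One takes a sequence of counterexamples and keeps it away from zero. One then bounds it, or treats the bounded and unbounded cases separately. Finally one proves $C^1$ convergence of a subsequence and applies the strong maximum principle to the limit.

All the proofs I know follow this scheme, including the one in the survey [2] and the one for fully nonlinear operators in [3]. Related results for the $p$-Laplacian [4] and for nonlocal operators [5] also rely on compactness.

### What is new

Our proofs of Theorems A and B are direct pointwise estimates. They use no sequence of solutions, no upper bound on solutions, no regularity bootstrap and no limit problem. They give formulas for $q_0$ and $\delta$ in terms of linear problems, and they remove the extra assumptions on $f$ listed above.

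The first step, a lower bound by a local eigenfunction, is an idea from [1]. We prove it here with one test function. The new step is inequality (2) below, which replaces the whole continuity argument.

Theorem C is not used for A or B. Its proof, in Section 5, keeps the change of variable of [1] and one compactness step, but needs no family of approximating boundary value problems.

### Linear tools

We use the fact that a nonnegative superharmonic function on a connected open set is either positive or identically zero. We also use two standard facts of linear theory.

**(L1) Maximum principle and Hopf lemma.** Let $0\le b\in L^r(\Omega)$, with $b\not\equiv0$ in the Neumann case. Then $-\Delta+b:X\to L^r(\Omega)$ has a bounded inverse $G_b$, and $G_bh\gg0$ whenever $0\le h\not\equiv0$. The appendix reduces this to the usual statement for bounded coefficients.

**(L2) First eigenfunction** (see [9]). For each $i$, fix a ball $B_i$ with $\overline{B_i}\subset\Omega_i$. There are $\mu_i>0$ and $\phi_i\in W^{2,r}(B_i)$, positive in $B_i$ and zero on $\partial B_i$, with $\max\phi_i=1$, such that
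$$-\Delta\phi_i=\mu_ia\phi_i\ \text{ in }B_i,\qquad \int_{B_i}|\nabla z|^2\ge\mu_i\int_{B_i}az^2\quad\text{for all }z\in H^1_0(B_i).$$

Extend $\phi_i$ by zero to $\overline\Omega$ and put $\mu=\max_i\mu_i$. None of these objects depends on $a^-$.

## 2. A local lower bound

**Lemma.** *Let $f:[0,\infty)\to[0,\infty)$ be continuous, let $\sigma>0$, and suppose $f(s)>\mu s$ for $0<s<\sigma$. Under either boundary condition, every solution of $-\Delta u=af(u)$ satisfies $u\ge\sigma\phi_i$ for some $i$.*

*Proof.* If $u$ vanished on $\Omega_+$, then $\int_\Omega|\nabla u|^2=\int_\Omega af(u)u\le0$. So $u$ would be constant, hence zero. Thus $u\not\equiv0$ on some $\Omega_i$. Since $u$ is superharmonic there, $u>0$ in $\Omega_i$.

Let $z=(\sigma\phi_i-u)^+\in H_0^1(B_i)$. Where $z>0$ we have $0<u<\sigma$, and so $f(u)>\mu_iu$. If $z\not\equiv0$, then
$$\int_{B_i}|\nabla z|^2=\int_{B_i}a\big(\mu_i\sigma\phi_i-f(u)\big)z<\mu_i\int_{B_i}az^2,$$
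contrary to (L2). ∎

## 3. Proof of Theorem A

Put $b=\mu a^-$ and define
$$\psi_i=G_b(\mu a^+\phi_i),\qquad \eta=G_b(b),\qquad \theta=\min_i\,\inf_\Omega\frac{\psi_i}{\eta}. \tag{1}$$
These do not depend on $q$. By (L1), $\psi_i\gg0$ and $\eta\gg0$. Hence $\psi_i-t\eta\gg0$ for small $t>0$, so $\theta>0$.

Let $u$ solve $(P_q)$. Then $v=\mu^{1/(1-q)}u$ solves $-\Delta v=\mu av^q$. The Lemma, with $f(s)=\mu s^q$ and $\sigma=1$, gives $v\ge\phi_i$ for some $i$. Since $\phi_i\le1$, we get $v^q\ge\phi_i$.

By concavity, $s^q\le qs+1-q\le s+1-q$ for all $s\ge0$. Therefore
$$(-\Delta+b)v=\mu a^+v^q-b\,(v^q-v)\ \ge\ \mu a^+\phi_i-(1-q)\,b. \tag{2}$$
Applying $G_b$ gives
$$v\ \ge\ \psi_i-(1-q)\eta\ \ge\ \big(\theta-(1-q)\big)\eta .$$
So $u\gg0$ whenever $q>1-\theta$. ∎

In the Neumann case $\eta\equiv1$, so $\theta$ is simply $\min_i\min_{\overline\Omega}\psi_i$.

## 4. Proof of Theorem B

Choose $\sigma>0$ with $f(s)>\mu s$ on $(0,\sigma)$, and let $M=\max_{[0,\sigma]}f$. Choose $c\in(0,\mu\sigma]$ so small that
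$$\zeta_i:=c\,G_0(a^+\phi_i)\le\sigma\quad\text{for all }i.$$
Let $d(x)=\operatorname{dist}(x,\partial\Omega)$. By (L1) and the embedding $X\subset C^1(\overline\Omega)$, there are $\kappa,C>0$ such that
$$\zeta_i\ge\kappa d\quad\text{for all }i,\qquad |G_0h|\le C\|h\|_{L^r}\,d\quad\text{for all }h\in L^r(\Omega).$$
None of these constants depends on $a^-$.

Let $u$ be a solution. By the Lemma, $u\ge\sigma\phi_i$ for some $i$. Put $z=\zeta_i-MG_0(a^-)$, so that $z\le\sigma$. On the set $\{u<z\}$ we have $u<\sigma$, hence $c\phi_i\le\mu u\le f(u)\le M$. Thus on this set
$$-\Delta u=a^+f(u)-a^-f(u)\ge ca^+\phi_i-Ma^-=-\Delta z.$$
Testing with $(z-u)^+\in H_0^1(\Omega)$ gives $(z-u)^+=0$. Consequently
$$u\ge z\ge\big(\kappa-CM\|a^-\|_{L^r}\big)\,d,$$
and the theorem holds with $\delta=\kappa/(CM)$. ∎

## 5. Proof of Theorem C

Let $S=(0,1)\setminus\mathcal A$. By scaling, for any fixed $\lambda>0$ we have $q\in S$ if and only if $-\Delta w=\lambda aw^q$ has a solution $w\not\gg0$. Fix $\alpha\in(0,1-N/r)$, so that $X$ embeds in $C^{1,\alpha}(\overline\Omega)$.

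**Step 1: $S$ is closed in $(0,1)$.** This is the continuity argument of [1], normalized by the maximum as in [3].

Let $q_n\in S$ with $q_n\to q\in(0,1)$, and let $v_n\not\gg0$ solve $-\Delta v_n=\mu av_n^{q_n}$. By the Lemma, $m_n:=\max v_n\ge1$. So $w_n=v_n/m_n$ satisfies
$$w_n=G_1(\lambda_naw_n^{q_n}+w_n),\qquad \lambda_n=\mu m_n^{q_n-1}\in(0,\mu],$$
and is bounded in $X$. Along a subsequence, $\lambda_n\to\lambda$ and $w_n\to w$ in $C^1(\overline\Omega)$. Then $w\in X$, $w\ge0$, $-\Delta w=\lambda aw^q$, $\max w=1$ and $w\not\gg0$.

If $\lambda=0$, then $w\equiv1$. This contradicts the boundary condition in the Dirichlet case and $w\not\gg0$ in the Neumann case. Hence $\lambda>0$ and $q\in S$.

**Step 2: if $q\in S$, then $S$ contains every $p<q$ close enough to $q$.** Let $u\not\gg0$ solve $(P_q)$. Take $p\in(0,q)$ so close to $q$ that
$$\beta:=\frac{1-q}{1-p}\in\Big(\frac1{1+\alpha},\,1\Big),$$
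and note that $q+\beta-1=\beta p$. Following [1, Lemma 2.7], put $U=u^\beta$. We construct a solution $w\le U$ of $-\Delta w=\beta aw^p$ by the usual truncation method.

By the Lemma, there is $i$ such that $\ell:=t\phi_i\le U$ for all small $t>0$. Fix such a $t$ with $\mu_it^{1-p}\le\beta$. Then $-\Delta\ell\le\beta a\ell^p$ in $B_i$.

Set $Tw=\max\{\ell,\min\{w,U\}\}$. The map $w\mapsto G_1(\beta a(Tw)^p+Tw)$ is continuous on $C(\overline\Omega)$ and has relatively compact range. Schauder's fixed point theorem gives $w\in X$ with
$$(-\Delta+1)w=\beta a(Tw)^p+Tw. \tag{3}$$

*We claim $w\ge\ell$.* On $\{w<\ell\}$ the right side of (3) equals $\beta a\ell^p+\ell\ge0$. Testing with $w^-$ gives $w\ge0$. Hence $\{w<\ell\}\subset B_i$, and on this set $(-\Delta+1)(\ell-w)\le0$. Testing with $(\ell-w)^+\in H_0^1(B_i)$ proves the claim.

*We claim $w\le U$.* For $\varepsilon>0$ let $U_\varepsilon=(u+\varepsilon)^\beta$. By concavity of $s\mapsto s^\beta$,
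$$-\Delta U_\varepsilon\ge h_\varepsilon:=\beta a\,u^q(u+\varepsilon)^{\beta-1}.$$
As $\varepsilon\downarrow0$, the function $u^q(u+\varepsilon)^{\beta-1}$ increases to $U^p$. So $h_\varepsilon\to\beta aU^p$ in $L^1(\Omega)$.

On $\{w>U_\varepsilon\}$ we have $Tw=U\le U_\varepsilon$, and therefore
$$(-\Delta+1)(w-U_\varepsilon)\le\beta aU^p-h_\varepsilon.$$
Test with $(w-U_\varepsilon)^+$. The boundary term vanishes under either boundary condition, so
$$\int_\Omega\big((w-U_\varepsilon)^+\big)^2\le\|w\|_{L^\infty}\,\|\beta aU^p-h_\varepsilon\|_{L^1}\longrightarrow0 .$$
This proves the claim.

Thus $Tw=w$, and by (3), $w$ is a solution of $-\Delta w=\beta aw^p$ with $\ell\le w\le u^\beta$. It remains to check that $w\not\gg0$.

If $u$ vanishes at a point of $\Omega$ (of $\overline\Omega$ in the Neumann case), then so does $w$. Otherwise we are in the Dirichlet case and $\partial_\nu u(x_0)=0$ for some $x_0\in\partial\Omega$. Then $u(x_0-s\nu)=O(s^{1+\alpha})$ as $s\downarrow0$, so
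$$0\le w(x_0-s\nu)=O\big(s^{\beta(1+\alpha)}\big)=o(s).$$
Hence $\partial_\nu w(x_0)=0$. In both cases $w\not\gg0$, so $p\in S$.

**Step 3: conclusion.** If $S$ is empty, take $q_*=0$. Otherwise, Theorem A and Step 1 show that $S$ has a largest element $q_*<1$. Let
$$p_*=\inf\{p\in(0,q_*]:[p,q_*]\subset S\}.$$
If $p_*>0$, then $p_*\in S$ by Step 1, and Step 2 contradicts the definition of $p_*$. So $S=(0,q_*]$, that is, $\mathcal A=(q_*,1)$. ∎

## Appendix: (L1) for unbounded $b$

We start from two classical results.

- The operator $-\Delta+1:X\to L^r(\Omega)$ is an isomorphism [10, §2.4].
- Let $V$ be a bounded vector field, and let $y\in W^{2,r}(\Omega)$ satisfy $0\le y\not\equiv0$ and $-\Delta y+V\cdot\nabla y\ge0$. Then $y>0$ in $\Omega$, and $\partial_\nu y<0$ at every boundary zero of $y$ [11, Chapter 7].

Suppose $w\in X$ and $(-\Delta+b)w=h\ge0$. Testing with $w^-$ gives $\int_\Omega\big(|\nabla w^-|^2+b(w^-)^2\big)\le0$, so $w\ge0$. In particular $-\Delta+b$ is injective. It is a compact perturbation of $-\Delta+1$, so it is an isomorphism.

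Now suppose also that $h\not\equiv0$. Let $\xi\in W^{2,r}(\Omega)$ satisfy $-\Delta\xi=b$ with $\xi=0$ on $\partial\Omega$. Then $\nabla\xi$ is bounded, and $y=e^\xi w$ satisfies
$$-\Delta y+2\nabla\xi\cdot\nabla y=e^\xi\big(h+|\nabla\xi|^2w\big)\ge0.$$
Hence $w>0$ in $\Omega$, and $\partial_\nu w<0$ at every boundary zero of $w$. Under either boundary condition this gives $w\gg0$.
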